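\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\PSiL}{\mathrm{P\Sigma L}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\AGaL}{\mathrm{A\Gamma L}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{Multiply Primitive Groups and Strongly Factorizable Semigroups: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a permutation group on a finite set $\Omega$ and let $2\le k\le|\Omega|$. Ara\'ujo, Bentz and Cameron determined, up to two families of groups, when every element of $\langle G,t\rangle$ is an idempotent times an element of $G$, for all maps $t$ of rank $k$. Their proof rests on the classification of groups with the $k$-universal transversal property. We give a short proof which does without that classification: outside the two families the condition is just $(k-1)$-primitivity, and the main step is one eigenvalue inequality. We also prove in a few lines their theorem that a transformation monoid $S$ with normalizer $G$ is regular exactly when $SG$ is. We close with two problems.
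\end{abstract}

\section{Introduction}

A monoid is \emph{strongly factorizable} if each of its elements is an idempotent times a unit. Let $\Omega$ be a set of $n$ points, and let $S_n$ and $T_n$ be the symmetric group and the full transformation monoid on $\Omega$, acting on the right. The \emph{rank} of $t\in T_n$ is $|\Omega t|$. For $2\le k\le n$, call $G\le S_n$ \emph{$k$-factorizing} if $\langle G,t\rangle=EG$ for every $t$ of rank $k$, where $E$ is the set of idempotents of $\langle G,t\rangle$. For $k<n$ this says exactly that these monoids are strongly factorizable. For $k=n$ it is the interpretation used in the abstract and Section~3 of \cite{ABC}.

Our purpose is to give simpler proofs of the main results of Ara\'ujo, Bentz and Cameron \cite{ABC}. The first is a classification, stated in five theorems whose numbering we keep.

\begin{theorem}\label{t2}
A group $G\le S_n$ is $2$-factorizing if and only if it is primitive.
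\end{theorem}

\begin{theorem}\label{t6}
For $6\le k\le n$, the $k$-factorizing subgroups of $S_n$ are $S_n$ and, when $k\ne n$, also $A_n$.
\end{theorem}

\begin{theorem}\label{t5}
The $5$-factorizing groups are the $5$-transitive groups and $A_6$ $(n=6)$.
\end{theorem}

\begin{theorem}\label{t4}
The $4$-transitive groups, $A_5$ $(n=5)$ and $M_{11}$ $(n=12)$ are $4$-factorizing. Every further $4$-factorizing group has degree $2^p+1$ and contains $\PSL(2,2^p)$, with $2^p-1$ prime.
\end{theorem}

\begin{theorem}\label{t3}
The following groups $G$ are $3$-factorizing:
\begin{enumerate}\itemsep0pt
\item the $3$-transitive groups;
\item $\PSL(2,q)\le G\le\PGaL(2,q)$, with $q\equiv3\pmod4$ and $n=q+1$;
\item $\PSL(2,q)\le G\le\PSiL(2,q)$, with $q\equiv1\pmod4$ and $n=q+1$;
\item $\Sp(2d,2)$, with $d\ge3$, acting $2$-transitively on $2^{2d-1}\pm2^{d-1}$ points;
\item $2^d{:}\Sp(d,2)$, with $d\ge4$ even and $n=2^d$;
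\item $A_4$ $(n=4)$, $\PSL(2,11)$ $(n=11)$, $2^4{:}A_6$ $(n=16)$, $2^6{:}G_2(2)$ and $2^6{:}G_2(2)'$ $(n=64)$, $\mathrm{HS}$ $(n=176)$ and $\mathrm{Co}_3$ $(n=276)$.
\end{enumerate}
Every further $3$-factorizing group lies between $\AGL(1,2^p)$ and $\AGaL(1,2^p)$, with $p$ and $2^p-1$ prime.
\end{theorem}

The second main result is about \emph{regular} semigroups, those $S$ in which $a\in aSa$ for each $a\in S$.

\begin{theorem}\label{treg}
A transformation monoid $S\le T_n$, with normalizer $G$ in $S_n$, is regular if and only if $SG$ is regular.
\end{theorem}

The only earlier proofs known to us are those of \cite{ABC}. There, Theorems \ref{t6}--\ref{t3} are obtained by sifting the groups with the (unordered) $k$-universal transversal property. The classification of those groups is the main result of \cite{AC}, corrected in \cite{et}. It depends in turn on a classification of $(k-1,k)$-homogeneous groups, on the list of $2$-transitive groups, and on machine computations. Further arguments are then needed for small degrees, and to pass from sets to ordered tuples, mostly by verifying generous transitivity.

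Of all this we keep only the list of $2$-transitive groups. Some such input is unavoidable, since Theorem~\ref{t6} implies that $6$-transitive groups are symmetric or alternating. A $k$-factorizing group is $(k-1)$-primitive, and this condition alone cuts the list down to the groups named above. For the converse almost everything happens at $k=3$, where it is enough to know that a small set of vertices cannot separate two larger sets in an orbital digraph of the point stabiliser. This follows from the Cauchy--Schwarz inequality. Besides the list, we quote only standard facts about its groups and their graphs, each stated where it is used. No result of \cite{ABC,et,AC} is assumed.

Several ingredients are not new. The elementary Propositions \ref{nec} and \ref{two} and Lemma~\ref{dict} come from \cite{ABC} and are proved again here. The idea of fixing a point in the smallest part of a partition is used there for $\PSL(2,q)$ with $q\equiv3\pmod 4$. Lemma~\ref{spec} is the usual expander mixing argument; for undirected graphs it is a case of Haemers' separation inequality \cite{Haemers}. Bounding an eigenvalue through its multiplicity is also a familiar device (see \cite{Gowers}).

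As for Theorem~\ref{treg}, McAlister \cite[Lemma~2.2]{McA} showed, by raising an idempotent to the order of a permutation, that the singular idempotents of $\langle G,a\rangle$ are products of conjugates of $a$ (see also \cite[Lemma~2.2]{AMS}). Levi, McAlister and McFadden \cite[Theorem~2.3]{LMM} compared the regularity of $a$ in these two semigroups. The proof in \cite{ABC} quotes McAlister's lemma and then recovers Green's relation $\mathcal R$ through two inductions. We apply his device directly to the equation $a=axa$, which gives the required element of $S$ by a formula.

Section~\ref{s2} contains the group theory, and Section~\ref{s3} translates it into Theorems \ref{t2}--\ref{t3}. Section~\ref{s4}, which is independent of these, proves Theorem~\ref{treg}. Section~\ref{s5} records what remains open.

\section{Groups with the ordered $k$-ut property}\label{s2}

Following \cite{ABC}, we say that $G\le S_n$ has the \emph{ordered $k$-ut property} if, for all distinct points $a_1,\dots,a_k$ and all partitions $(P_1,\dots,P_k)$ of $\Omega$ into non-empty parts, some $g\in G$ satisfies $a_ig\in P_i$ for every $i$. All $k$-transitive groups have this property, and it passes to overgroups. When looking for $g$ we may renumber the points and parts simultaneously, and may replace $(a_1,\dots,a_k)$ by any of its images under $G$.

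\subsection{Multiple primitivity}

A group is \emph{$r$-primitive} if it is $r$-transitive and the pointwise stabiliser of $r-1$ points acts primitively on the other points. It is then $r'$-primitive for all $r'\le r$. An \emph{orbital digraph} of a transitive group has as its arcs one orbit on ordered pairs of distinct points.

\begin{prop}\label{nec}
For $2\le k\le n$, the ordered $k$-ut property implies $(k-1)$-primitivity.
\end{prop}

\begin{proof}
Taking $P_1,\dots,P_{k-1}$ to be singletons gives $(k-1)$-transitivity. Suppose that the stabiliser of $a_1,\dots,a_{k-2}$ has a non-trivial block $B$ on the other points. Choose distinct $a_{k-1},a_k\in B$, and take the parts $\{a_1\},\dots,\{a_{k-2}\}$, $B$ and the rest of $\Omega$. The resulting $g$ lies in the stabiliser and sends one point of $B$ into $B$ and another outside it, which is impossible.
\end{proof}

\begin{prop}\label{two}
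Primitive groups have the ordered $2$-ut property.
\end{prop}

\begin{proof}
In the orbital digraph containing $(a_1,a_2)$, let $R(x)$ be the set of vertices reachable from $x$, including $x$. These sets all have the same size, which is at least $2$, and $y\in R(x)$ implies $R(y)\subseteq R(x)$. So they form an invariant partition, and $R(x)=\Omega$. A path from $P_1$ to $P_2$ contains an arc from $P_1$ to $P_2$, as required.
\end{proof}

We now state the classification of finite $2$-transitive groups, a consequence of the classification of finite simple groups (see \cite[Tables 7.3 and 7.4]{Cam} and \cite[Section~7.7]{DM}). Table~\ref{tab} displays some of these groups, with the point stabiliser $H$, its rank on the other $n-1$ points, and one of its orbital digraphs; see \cite{BCN,BVM,Atlas} for these actions.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lllcl}
\hline
$G$&$n$&$H$&rank&an orbital digraph of $H$\\
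\hline
$\PSL(2,q)$, $q\ge5$ odd&$q+1$&$q{:}\frac{q-1}2$&3&Paley graph or tournament\\
$\Sp(2d,2)$, $d\ge3$&$2^{2d-1}\pm2^{d-1}$&$\mathrm O^\pm(2d,2)$&3&orthogonal polar graph\\
$2^d{:}\Sp(d,2)$, $d\ge4$ even&$2^d$&$\Sp(d,2)$&3&symplectic polar graph\\
$2^4{:}A_6$&16&$A_6$&3&symplectic polar graph\\
$\PSL(2,11)$&11&$A_5$&3&Petersen graph\\
$\mathrm{Co}_3$&276&$\mathrm{McL}{:}2$&3&McLaughlin graph\\
$\mathrm{HS}$&176&$\mathrm U_3(5){:}2$&4&Hoffman--Singleton line graph\\
$2^6{:}G_2(2)'$&64&$\mathrm U_3(3)$&5&generalized hexagon point graph\\
\hline
\end{tabular}
\caption{The groups to be checked when $k=3$}\label{tab}
\end{table}

A $2$-transitive group $G\le S_n$ which does not contain $A_n$ has $n\ge5$ and is one of the following:
\begin{itemize}\itemsep0pt
\item[(i)] a subgroup of $\AGaL(m,q)$ containing the translations, with $q>2$ and $n=q^m$;
\item[(ii)] a group between $\PSL(2,q)$ and $\PGaL(2,q)$, with $q\ge5$ and $n=q+1$;
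\item[(iii)] a subgroup of $\PGaL(m,q)$, $m\ge3$, acting on projective points, or a group of unitary or Ree type acting on the $q^3+1$ points of a unital (this includes $A_7$ of degree $15$ and $\PGaL(2,8)$ of degree $28$);
\item[(iv)] a group with socle $\mathrm{Sz}(q)$, with $n=q^2+1$;
\item[(v)] one of the $3$-transitive groups $\AGL(d,2)$, $d\ge3$, and $2^4{:}A_7$;
\item[(vi)] $M_{11}$, $M_{12}$, $M_{22}$, $M_{22}{:}2$, $M_{23}$ or $M_{24}$, in its natural action;
\item[(vii)] $M_{11}$ of degree $12$, which is $3$- but not $4$-transitive;
\item[(viii)] $2^6{:}G_2(2)$, or a group in Table~\ref{tab} below the first row; none of these is $3$-transitive.
\end{itemize}

\begin{prop}\label{list}
Let $3\le k\le n$, and let $G\le S_n$ be $(k-1)$-primitive but not $k$-transitive. Then one of the following holds:
\begin{enumerate}\itemsep0pt
\item $n=k+1$ and $G=A_n$;
\item $k=3$ and $G$ appears in Theorem~\ref{t3}(b)--(f);
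\item $k=4$, $n=12$ and $G=M_{11}$;
\item $k=3$ and $\AGL(1,q)\le G\le\AGaL(1,q)$, or $k=4$ and $\PSL(2,q)\le G\le\PGaL(2,q)$, where $q=2^p\ge8$ and both $p$ and $q-1$ are prime.
\end{enumerate}
\end{prop}

\begin{proof}
The degree of transitivity of $G$ is exactly $k-1$, so $A_n\le G$ gives (a). For the other groups we use two observations.

First, a group preserving a Steiner system $S(r,l,n)$ with $r<l<n$ is not $r$-primitive, because the blocks through $r-1$ points partition the other points non-trivially. This disposes of (i) with $m\ge2$ and of (iii), using lines ($r=2$); of (v), using affine planes ($r=3$); and of (vi), using the Witt designs ($r=k-1$).

Second, if $q\ge4$ and a subgroup of $\mathrm{\Gamma L}(1,q)$ is primitive on $\mathrm{GF}(q)^*$, then $q-1$ is prime, because the cosets of any subgroup of $\mathrm{GF}(q)^*$ form an invariant partition. Hence $q=2^p$ with $p$ prime. This applies to the stabiliser of $0$ in (i) with $m=1$, and to the stabiliser of $0$ and $\infty$ in (ii) with $k\ge4$. Here $q\ge8$, so $p<q-2$. The stabiliser has order $q-1$ or $p(q-1)$, so it contains $\mathrm{GL}(1,q)$ and is not $2$-transitive. Thus (d) holds.

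In (ii) with $k=3$, the stabiliser of $0$ and $\infty$ consists of maps $x\mapsto cx^\sigma$, includes all multiplications by non-zero squares, and is intransitive on $\mathrm{GF}(q)^*$. So $q$ is odd and every such $c$ is a square. Hence $G\le\PSiL(2,q)$ and (b) holds.

In (iv), the point stabiliser has a normal subgroup of order $q$, which cannot be transitive on $q^2$ points, so $G$ is not $2$-primitive. Finally, (vii) gives (c) and (viii) gives (b).
\end{proof}

\subsection{The case $k=3$}

Call a digraph \emph{sturdy} if, whenever its vertex set is a disjoint union $X\cup Y\cup Z$ with $|X|>|Z|$ and $|Y|>|Z|$, some arc goes from $X$ to $Y$. The set $Z$ may be empty.

\begin{lemma}\label{link}
Let $G$ be $2$-transitive. If all orbital digraphs of a point stabiliser, acting on the other points, are sturdy, then $G$ has the ordered $3$-ut property.
\end{lemma}

\begin{proof}
We may assume that $P_1$ is a smallest part and that $a_1\in P_1$. Put $X=P_2$, $Y=P_3$ and $Z=P_1\setminus\{a_1\}$. The orbital digraph of $G_{a_1}$ containing $(a_2,a_3)$ has an arc from $X$ to $Y$, and this arc is $(a_2g,a_3g)$ for some $g$ fixing $a_1$.
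\end{proof}

In the rest of this subsection $\Gamma$ is a digraph on $N$ vertices, all of in- and out-valency $d$. We write $A$ for its adjacency matrix, $W$ for the space of real vectors with coordinate sum zero, and $x,y,z$ for the sizes of $X,Y,Z$.

\begin{lemma}\label{spec}
Suppose that there is a real number $m<d$ such that
\[
\|(A-mI)w\|\le\tfrac12(d-m)\|w\|\qquad\text{for all }w\in W.
\]
Then $\Gamma$ is sturdy.
\end{lemma}

\begin{proof}
Suppose that $x,y>z$ and no arc goes from $X$ to $Y$. Write the characteristic vectors of $X$ and $Y$ as $\mathbf 1_X=\frac xN\mathbf 1+u$ and $\mathbf 1_Y=\frac yN\mathbf 1+v$. Then $u,v\in W$, $\|u\|^2=x(N-x)/N$ and $\|v\|^2=y(N-y)/N$. Since $X$ and $Y$ are disjoint,
\[
0=\mathbf 1_X^{\top}(A-mI)\mathbf 1_Y=(d-m)\frac{xy}N+u^{\top}(A-mI)v .
\]
By Cauchy--Schwarz, $xy/N\le\frac12\|u\|\,\|v\|$. Squaring gives the contradiction
\[
4xy\le(N-x)(N-y)=(y+z)(x+z)<4xy.\qedhere
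\]
\end{proof}

\begin{prop}\label{three}
Every group in Table~\ref{tab} has the ordered $3$-ut property.
\end{prop}

\begin{proof}
By Lemma~\ref{link}, it suffices to show that each orbital digraph $\Gamma$ of $H$ is sturdy. If $H$ has rank $3$, then $\Gamma$ is a tournament or a strongly regular graph.

\smallskip
\emph{Tournaments.} Suppose that $X$ is non-empty and no arc goes from $X$ to $Y$. Counting the arcs which end in $X$ gives $x(N-1)/2\ge xy+x(x-1)/2$, that is, $z\ge y$. So $\Gamma$ is sturdy.

\smallskip
\emph{Strongly regular graphs.} The graphs in the first six rows are connected, as are their complements. We use the following standard facts about such a graph \cite[Section~1.3]{BCN}. It has $N\ge5$, and its eigenvalues on $W$ are $r$ and $-s$, with $r>0$ and $s>1$. These are integers or equal $(-1\pm\sqrt N)/2$. Finally $d=rs+\mu$, where $\mu\ge1$ is the number of common neighbours of two non-adjacent vertices. In particular $r>1/2$ and $s>3/2$, so
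\[
2d-3r-s\ \ge\ 2rs+2-3r-s\ =\ \tfrac12\bigl((2r-1)(2s-3)+1\bigr)\ >\ 0 .
\]
For $m=(r-s)/2$, the symmetric matrix $A-mI$ has eigenvalues $\pm(r+s)/2$ on $W$, and the displayed inequality says that $r+s<d-m$. So Lemma~\ref{spec} applies.

\smallskip
\emph{The last two rows.} We need these data \cite{BCN,Atlas,WebAtlas}.
\begin{itemize}
\item The group $\mathrm U_3(5){:}2$ acts on the $175$ edges of the Hoffman--Singleton graph with subdegrees $1,12,72,90$. The orbital graph of valency $12$ is the line graph. Its eigenvalues on $W$ are $7,2,-2$, and the eigenspaces, of dimensions $28,21,125$, are the irreducible summands of $W$.
\item The group $\mathrm U_3(3)$ acts on the $63$ non-zero vectors with subdegrees $1,6,16,16,24$ and character $1+7+\overline7+21+27$, where $7$ and $\overline7$ are non-real. So the real irreducible summands of $W$ have dimensions $14,21,27$. The orbital graph of valency $6$ is the point graph of a generalized hexagon of order $(2,2)$, with eigenvalues $3,-1,-3$ on $W$.
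\end{itemize}
For the valencies $12$ and $6$, apply Lemma~\ref{spec} with $m=2$ and $m=0$ respectively.

For the other valencies, let $f$ be the least dimension of a non-zero $H$-invariant subspace of $W$. The matrix $A^\top A$ is positive semidefinite, commutes with $H$, and has trace $Nd-d^2$ on $W$. Each of its eigenvalues on $W$ has multiplicity at least $f$, and so is at most $d(N-d)/f$. Hence Lemma~\ref{spec} applies with $m=0$ as soon as $4(N-d)\le fd$. This means $d\ge28$ for $(N,f)=(175,21)$, and $d\ge14$ for $(N,f)=(63,14)$, so all the remaining valencies are covered.
\end{proof}

We remark that the arXiv version of \cite{ABC} gives the subdegrees of $G_2(2)'$ as $1,6,24,32$, and deduces that its orbitals are self-paired. Those subdegrees belong to the other action of $\mathrm U_3(3)$ of degree $63$; on vectors, the two orbitals of valency $16$ are paired with each other. The argument above allows directed orbitals and works for either action, so the theorem is unaffected.

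\subsection{The two remaining cases}

\begin{prop}\label{rest}
\begin{enumerate}\itemsep0pt
\item The group $A_{k+1}$, of degree $k+1$, has the ordered $k$-ut property.
\item The group $M_{11}$, of degree $12$, has the ordered $4$-ut property.
\end{enumerate}
\end{prop}

\begin{proof}
(a) One part has two points and the others are singletons. So exactly two permutations send each $a_i$ into $P_i$. They differ by a transposition, and one of them is even.

(b) We may assume that $|P_1|\le\dots\le|P_4|$, that $a_1\in P_1$ and that $a_2\in P_2$. Put $x=|P_3|$ and $y=|P_4|$. Since $3x+y\ge12$, there are three possibilities:
\[
x=1,\ y=9;\qquad x=2,\ y\ge6;\qquad y\ge x\ge3 .
\]
The stabiliser of $a_1$ is $\PSL(2,11)$ of degree $11$. By Table~\ref{tab}, the orbital digraphs of the stabiliser of $a_1$ and $a_2$ are therefore the Petersen graph and its complement. So we must find both an edge and a non-edge of the Petersen graph between $P_3$ and $P_4$. There is a non-edge, since the graph has valency $3$ and no $4$-cycle.

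A closed neighbourhood has four vertices. Two closed neighbourhoods share two vertices if their centres are adjacent, and one otherwise. Three centres span at most two edges, and if they span two, then the middle vertex lies in all three neighbourhoods. By inclusion--exclusion, one, two or three closed neighbourhoods cover at least $4$, $6$ or $8$ of the ten vertices. If there were no edge between $P_3$ and $P_4$, we would thus have $y\le6$, $y\le4$ or $y\le2$ in the three cases, a contradiction.
\end{proof}

\section{From groups to strongly factorizable semigroups}\label{s3}

It remains to translate these results into the language of semigroups.

\begin{lemma}\label{dict}
For $2\le k\le n$, a group $G\le S_n$ is $k$-factorizing if and only if it has the ordered $k$-ut property.
\end{lemma}

\begin{proof}
Let $b\in T_n$ have image $\{a_1,\dots,a_l\}$, and let $P_i$ be the preimage of $a_i$. For $g\in G$, the map $bg$ is idempotent if and only if $bgb=b$, that is, if and only if $a_ig\in P_i$ for all $i$. So the ordered $l$-ut property says that every map $b$ of rank $l$ has an idempotent in $bG$.

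If $G$ is $k$-factorizing, this holds for $l=k$. Conversely, if it holds for $l=k$, then it holds for all $l\le k$, since $G$ is $(k-1)$-transitive by Proposition~\ref{nec}. Let $t$ have rank $k$. Each $b\in\langle G,t\rangle$ lies in $G$ or has rank at most $k$. In both cases $bg$ is idempotent for some $g\in G$, and $b=(bg)g^{-1}\in EG$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t2}--\ref{t3}]
By Lemma~\ref{dict} we may work with the ordered $k$-ut property. Propositions \ref{nec} and \ref{two} give Theorem~\ref{t2}.

Let $k\ge3$. By Proposition~\ref{nec}, a group with the property is $k$-transitive or appears in Proposition~\ref{list}. Conversely, the $k$-transitive groups have the property, and so do the groups in parts (a) and (c) of Proposition~\ref{list}, by Proposition~\ref{rest}. Each group in Theorem~\ref{t3}(b)--(f) contains, in the same degree, either $A_4$ or a group from Table~\ref{tab}. It therefore has the ordered $3$-ut property by Proposition \ref{rest}(a) or \ref{three}. The groups in Proposition~\ref{list}(d) are those allowed by the last sentences of Theorems \ref{t4} and \ref{t3}. This proves Theorems \ref{t5}--\ref{t3}.

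Finally, no group in (i)--(viii) is $6$-transitive. So for $k\ge6$ the $k$-transitive groups are $S_n$ and, if $n\ge k+2$, also $A_n$. Adding $A_{k+1}$ gives Theorem~\ref{t6}.
\end{proof}

\section{Regularity and the normalizer}\label{s4}

In this section $S$ can be any subsemigroup of $T_n$, with or without identity, and $G$ any subgroup of $S_n$ normalizing it. Since $gS=Sg$ for $g\in G$, we have
\begin{equation}\label{grade}
(Sg)(Sh)\subseteq Sgh\qquad(g,h\in G).
\end{equation}
In particular $SG$ is a semigroup containing $S$.

\begin{proof}[Proof of Theorem~\ref{treg}]
Suppose that $SG$ is regular, and let $a\in S$. Then $a=axa$ for some $g\in G$ and $x\in Sg$. Choose $m\ge2$ with $g^m=1$, and put
\[
y=x(ax)^{m-1}.
\]
Both $x$ and $ax$ lie in $Sg$, so $y\in Sg^m=S$ by (\ref{grade}). Moreover $aya=(ax)^ma=a$. Hence $S$ is regular.

Conversely, suppose that $S$ is regular. Given $a\in S$ and $g\in G$, choose $b\in S$ with $a=aba$. Then $g^{-1}b\in Sg^{-1}\subseteq SG$ and $(ag)(g^{-1}b)(ag)=ag$.
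\end{proof}

\section{Problems}\label{s5}

We have shown that a group outside Proposition~\ref{list}(d) is $k$-factorizing exactly when it is $(k-1)$-primitive. The two families in (d) are the ones left undecided in \cite{ABC}, where a few small members are settled by computer. They are $(k-1)$-primitive, but the orbital digraphs of the stabiliser of $k-2$ points are directed cycles, so our method does not reach them. The question left open in \cite{ABC} can now be put as follows.

\begin{problem}
Does every $(k-1)$-primitive group of degree at least $k$ have the ordered $k$-ut property?
\end{problem}

Our treatment of stabilisers of rank $3$ uses only their primitivity, which suggests a second question.

\begin{problem}
Let $G$ be a $2$-primitive group whose point stabiliser is not soluble. Prove, without the classification of finite simple groups, that all orbital digraphs of this stabiliser are sturdy.
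\end{problem}

\end{document}
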